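\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\rw}{\rho_{\mathrm w}}
\newcommand{\rh}{\rho_{\mathrm h}}

\title{A short proof of intermittency for the wave and heat equations\\ with fractional noise in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balan and Conus showed that the moments of the wave and heat equations with a multiplicative Gaussian noise, homogeneous in space and fractional in time with index $H>1/2$, grow like $\exp(ct^\rho)$ for an explicit $\rho>1$. Their lower bound rests on a Feynman--Kac-type formula over a planar Poisson process. We obtain it from one term of the chaos expansion, using the Cauchy--Schwarz inequality and the fact that $1-\cos x\ge0$. A single argument covers all four of their spatial covariances. It needs the positivity of neither the wave kernel nor the covariance, so it also removes the restriction to dimensions $d\le3$.
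\end{abstract}

\section{Introduction}

Our subject is the stochastic wave equation
\begin{equation}\label{wave}\tag{SWE}
\frac{\partial^2u}{\partial t^2}=\Delta u+u\dot W,\qquad u(0,x)=u_0,\qquad \frac{\partial u}{\partial t}(0,x)=v_0,
\end{equation}
together with the stochastic heat equation
\begin{equation}\label{heat}\tag{SHE}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\dot W,\qquad u(0,x)=u_0 .
\end{equation}
Both are posed for $t>0$ and $x\in\R^d$, in the Skorohod sense, with constants $u_0,v_0\ge0$.

To describe the noise, fix $H\in(\frac12,1)$, put $\alpha_H=H(2H-1)$, and let $\mu\neq0$ be a symmetric tempered measure on $\R^d$. Write $\widehat\varphi(r,\xi)=\int e^{-i\xi\cdot x}\varphi(r,x)\,dx$. Then $W$ is the isonormal Gaussian process over the completion $\cH$ of $C_0^\infty((0,\infty)\times\R^d)$ for the norm
\begin{equation}\label{norm}
\|\varphi\|_{\cH}^2=\alpha_H\int_{\R^d}\int_0^\infty\!\!\int_0^\infty|r-r'|^{2H-2}\,\widehat\varphi(r,\xi)\overline{\widehat\varphi(r',\xi)}\,dr\,dr'\,\mu(d\xi).
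\end{equation}
The spatial covariance $f$ is the Fourier transform of $\mu$. Following Balan and Conus \cite{BC16}, we allow four kinds of covariance, each with an exponent $a$:
\begin{itemize}
\item[(i)] $\mu$ is finite, and $a=0$;
\item[(ii)] $f(x)=|x|^{-\alpha}$ with $0<\alpha<d$, so that $\mu(d\xi)=c|\xi|^{\alpha-d}d\xi$, and $a=\alpha$;
\item[(iii)] $f(x)=\prod_{j}|x_j|^{-\alpha_j}$ with $0<\alpha_j<1$, so that $\mu(d\xi)=c\prod_j|\xi_j|^{\alpha_j-1}d\xi$, and $a=\sum_j\alpha_j$;
\item[(iv)] $d=1$ and $f=\delta_0$, so that $\mu(d\xi)=c\,d\xi$, and $a=1$.
\end{itemize}
In case (i), $f$ may change sign. In each case, Dalang's condition \cite{D99}
\begin{equation}\label{DC}\tag{DC}
\int_{\R^d}\frac{\mu(d\xi)}{1+|\xi|^2}<\infty
\end{equation}
amounts to $a<2$.

For noise that is white in time, exponential growth of the moments was proved in \cite{FK09} for the heat equation and in \cite{DM09} for the wave equation. For $H>1/2$, solutions were constructed by chaos expansion in \cite{HN09,B12,BS17}, and the growth is faster. A random field $u$ is called \emph{weakly $\rho$-intermittent} in \cite{BC16} if
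\[
\limsup_{t\to\infty}t^{-\rho}\log E|u(t,x)|^p
\]
is positive for $p=2$ and finite for all $p\ge2$. The main theorems of that article identify the exponent $\rho$ for \eqref{wave} and \eqref{heat}. Our aim is a short and complete proof of these theorems.

Section~\ref{sec:main} states the results and compares the proof with earlier ones. Section~\ref{sec:frame} sets up the chaos expansion. The wave equation is treated in Section~\ref{sec:upper} (existence and upper bound) and Section~\ref{sec:lower} (lower bound). Section~\ref{sec:heat} gives the corresponding computations for the heat equation.

\section{Main results}\label{sec:main}

The growth exponents are
\[
\rw=\frac{2H+2-a}{3-a},\qquad \rh=\frac{4H-a}{2-a}.
\]
Both exceed $1$, since $H>1/2$ and $a<2$. All constants below are positive and depend only on $H$, $d$ and $f$. Those denoted by $c$ or $C$ may change from line to line.

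\begin{theorem}\label{th:wave}
Let $d\ge1$, and let $f$ be a covariance of type {\rm(i)--(iv)} satisfying \eqref{DC}.
\begin{itemize}
\item[\rm(a)] The series \eqref{series} below is the unique solution of \eqref{wave}.
\item[\rm(b)] For all $p\ge2$, $t>0$ and $x\in\R^d$,
\[
E|u(t,x)|^p\le 2^p(u_0+tv_0)^p\exp\bigl(c_1p^{(4-a)/(3-a)}t^{\rw}\bigr).
\]
\item[\rm(c)] For all $t>0$ and $x\in\R^d$,
\[
E|u(t,x)|^2\ge c_2(u_0+tv_0)^2\exp\bigl(c_3t^{\rw}\bigr).
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:heat}
Under the same hypotheses, \eqref{heat} has a unique solution. For all $p\ge2$, $t>0$ and $x\in\R^d$, it satisfies
\[
E|u(t,x)|^p\le 2^pu_0^p\exp\bigl(c_1p^{(4-a)/(2-a)}t^{\rh}\bigr),\qquad
E|u(t,x)|^2\ge c_2u_0^2\exp\bigl(c_3t^{\rh}\bigr).
\]
\end{theorem}

These statements contain Theorems 2.1 and 2.2 of \cite{BC16}. There, the lower bound for \eqref{wave} is limited to $d\le3$, has the prefactor $u_0^2$, and is proved using $f\ge0$. Although the statements in \cite{BC16} mention only $H$ and $a$, the constants in that article also depend on $f$; see its Proposition 5.1 and Theorem 7.1. This cannot be avoided, as one sees by multiplying $f$ by a constant in case (i).

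The difficult part is the lower bound. Balan and Conus extend the moment formula of \cite{DMT08} to a planar Poisson process. They then confine two random paths by means of cones, as in \cite{DM09}, and place the Poisson points on a grid of small squares. Case (iv) needs a further approximation by Riesz kernels.

Several other methods are now available.
\begin{itemize}
\item For the heat equation, one can use a Brownian Feynman--Kac formula for the moments \cite{HHNT15}.
\item Hu and Wang \cite{HW21} bound the higher moments from below with Feynman diagrams and small ball estimates. They assume that the fundamental solution and the covariance are nonnegative.
\item Song, Song and Xu \cite{SSX20}, for $d=1$, and Balan, Chen and Chen \cite{BCC22}, for time-independent noise, take Laplace transforms of the chaos kernels. The exact scaling of their noises, which case (i) lacks, brings them back to a fixed time.
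\item Two recent preprints pair the solution with a Wick exponential, as in \cite{BCC22}, and arrive at a deterministic wave equation with a potential. Balan, Chen and Wang \cite{BCW26} treat case (ii) with $d=1$, using an asymptotic theorem for that equation from a companion paper. Wang, Xia and Zheng \cite{WXZ26} treat rough time-independent noise with $d=1$. They handle potentials of both signs through the existence, positivity and decay of a Schr\"odinger ground state.
\end{itemize}
Several of these works obtain exact constants or the sharp dependence on $p$, which we do not attempt.

Our proof is closest to the last two groups, and the idea of testing a chaos kernel against a tensor power $h^{\otimes n}$ is already in \cite{BCC22,BCW26,WXZ26}. In Fourier variables, the $n$th kernel contains $n$ factors $\sin(r_j|\eta_j|)/|\eta_j|$, where the $r_j$ are the gaps between times $t_1<\dots<t_n<t$. The obstacle is the oscillation of these factors, and two observations remove it. First, integration over an interval $[s,t]$ is a bounded functional for the fractional norm. By averaging over $s$, we can therefore insert an increasing weight in the earliest time $t_1$. Second, the weight $t_1^n$ replaces \emph{every} sine by its primitive, which is nonnegative. This is the classical mechanism behind the positivity of the Fej\'er kernel, but to our knowledge it has not been used for this problem. After that, we simply discard all long gaps and high frequencies. No moment formula, inversion of a transform, auxiliary equation or spectral theory is needed.

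The proofs of existence and of the upper bound combine known devices. These are the comparison with white noise in time \cite{HHNT15,BS17}, an exponential weight in time \cite{FK09,BS19}, and hypercontractivity \cite{B12,BC16}. Together they replace the Hardy--Littlewood--Sobolev inequality and the Mittag-Leffler asymptotics used in \cite{BC16}.

\section{Framework}\label{sec:frame}

This section applies to both equations, and \eqref{DC} is assumed from now on. The four cases enter the proof only through the next lemma. Let $Q_R=[-R,R]^d$.

\begin{lemma}\label{lem:mu}
There are constants $c_0,C_0,R_0$ such that
\begin{align}
\mu(Q_R)&\ge c_0R^a &&(R\ge R_0),\label{mu-low}\\
\int_{\R^d}\frac{\mu(d\xi)}{R^2+|\xi+\eta|^2}&\le C_0R^{a-2} &&(R>0,\ \eta\in\R^d).\label{mu-up}
\end{align}
\end{lemma}

\begin{proof}
In case (i), \eqref{mu-low} holds because $\mu\ne0$. In the other cases, $\mu(Q_R)=R^a\mu(Q_1)$.

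Next, $\mu(Q_R-\eta)\le CR^a$ for all $R$ and $\eta$. This is clear in cases (i) and (iv). In case (ii), the density is at most $cR^{a-d}$ outside $Q_R$, so $\mu(Q_R-\eta)\le\mu(Q_R)+cR^{a-d}(2R)^d$. Case (iii) is a product of one-dimensional instances of case (ii). Hence the integral in \eqref{mu-up} is at most
\[
\sum_{k\ge0}\frac{4\mu(Q_{2^kR}-\eta)}{(2^kR)^2}\le CR^{a-2}\sum_{k\ge0}2^{k(a-2)},
\]
and the sum is finite since $a<2$.
\end{proof}

We use three standard facts about the multiple Wiener integrals $I_n$ and the Skorohod integral $\delta$; see Sections 1.1 and 1.4 and Proposition 1.3.7 of \cite{N06}. Here $\widetilde g$ is the symmetrization of $g\in\cH^{\otimes n}$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.
\begin{itemize}
\item[(M1)] Integrals of different orders are orthogonal, and $E|I_n(g)|^2=n!\|\widetilde g\|^2_{\cH^{\otimes n}}$.
\item[(M2)] $\|I_n(g)\|_p\le(p-1)^{n/2}\|I_n(g)\|_2$ for $p\ge2$.
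\item[(M3)] Let $v=\sum_{n\ge0}I_n(g_{n+1})\in L^2(\Omega;\cH)$, where $I_n$ acts on the first $n$ variables of $g_{n+1}\in\cH^{\otimes(n+1)}$. Then $v\in\operatorname{Dom}\delta$ if and only if $\sum_{n\ge0} I_{n+1}(g_{n+1})$ converges in $L^2(\Omega)$, and the sum is then $\delta(v)$.
\end{itemize}

Kernels will be specified by their spatial Fourier transforms. Fix $t>0$ and put
\[
\|g\|_*^2=\int_{[0,t]^n}\int_{\R^{nd}}|\widehat g(\bt,\bxi)|^2\,\mu^{\otimes n}(d\bxi)\,d\bt,\qquad \Gamma_t=2Ht^{2H-1}.
\]
We have $2|zz'|\le|z|^2+|z'|^2$, and $\alpha_H\int_0^t|r-r'|^{2H-2}dr'\le\Gamma_t$ for $r\in[0,t]$. Thus \eqref{norm} gives $\|\varphi\|_\cH^2\le\Gamma_t\|\varphi\|_*^2$ for test functions on $(0,t)\times\R^d$. By density and tensorization, every function $\widehat g$ with $\widehat g(\bt,-\bxi)=\overline{\widehat g(\bt,\bxi)}$ and $\|g\|_*<\infty$ defines an element $g\in\cH^{\otimes n}$, and $\|g\|^2_{\cH^{\otimes n}}\le\Gamma_t^n\|g\|_*^2$.

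Suppose that $\widehat g$ vanishes for $\bt$ outside $T_n(t)=\{0<t_1<\dots<t_n<t\}$. Its $n!$ permuted copies then have disjoint supports, so
\begin{equation}\label{compare}
E|I_n(g)|^2\le n!\,\Gamma_t^n\|\widetilde g\|_*^2=\Gamma_t^n\|g\|_*^2 .
\end{equation}

Let $G$ be the fundamental solution, and $w$ the solution of the equation without noise:
\begin{align*}
\hG(r,\xi)&=\frac{\sin(r|\xi|)}{|\xi|}, & w(t)&=u_0+tv_0 &&\text{for \eqref{wave}},\\
\hG(r,\xi)&=e^{-r|\xi|^2/2}, & w(t)&=u_0 &&\text{for \eqref{heat}}.
\end{align*}

\begin{definition}
A \emph{solution} is a measurable, adapted, square-integrable random field $u$ such that $u(t,x)=w(t)+\delta(v^{t,x})$ for all $(t,x)$, where
\begin{equation}\label{integrand}
v^{t,x}(s,y)=1_{[0,t]}(s)\,G(t-s,x-y)\,u(s,y)
\end{equation}
is required to lie in $\operatorname{Dom}\delta$.
\end{definition}

For the wave equation with $d\ge3$, $G(r,\cdot)$ is not a function, and the product \eqref{integrand} needs an interpretation, as was pointed out in \cite{BS17}. Let $G_\varepsilon(r,\cdot)$ be the Schwartz function with Fourier transform $e^{-\varepsilon|\xi|^2}\hG(r,\xi)$, and let $v_\varepsilon^{t,x}$ be the product \eqref{integrand} formed with $G_\varepsilon$. We define $v^{t,x}$ as the limit of $v^{t,x}_\varepsilon$ in $L^2(\Omega;\cH)$ as $\varepsilon\downarrow0$. Formula \eqref{v-chaos} below shows that this is the integrand used in Section 3 of \cite{BC16}.

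Throughout, for $\bt\in T_n(t)$ and $\bxi\in\R^{nd}$, we write
\[
r_j=t_{j+1}-t_j\quad(\text{with }t_{n+1}=t),\qquad \eta_j=\xi_1+\dots+\xi_j,\qquad 1\le j\le n.
\]
The map $\bt\mapsto(r_1,\dots,r_n)$ preserves volume and sends $T_n(t)$ onto $\{r_j>0,\ \sum_jr_j<t\}$. Iterating the equation suggests the kernels
\begin{equation}\label{kernel}
\widehat{f_n^{t,x}}(\bt,\bxi)=1_{T_n(t)}(\bt)\,e^{-ix\cdot\eta_n}\,w(t_1)\prod_{j=1}^n\hG(r_j,\eta_j)
\end{equation}
and the series
\begin{equation}\label{series}
u(t,x)=\sum_{n\ge0}J_n(t,x),\qquad J_0(t,x)=w(t),\quad J_n(t,x)=I_n(f_n^{t,x}).
\end{equation}
The following criterion is of a familiar kind; compare \cite{HN09,BS17}.

\begin{proposition}\label{prop:exist}
If $\sum_{n\ge1}\Gamma_t^n\|f_n^{t,x}\|_*^2<\infty$ for all $(t,x)$, then \eqref{series} is the unique solution.
\end{proposition}

\begin{proof}
The norm $\|f_n^{t,x}\|_*$ is independent of $x$ and nondecreasing in $t$. By \eqref{compare}, the series converges in $L^2(\Omega)$, and $\|u(s,y)\|_2$ is bounded on each strip $[0,t]\times\R^d$. The kernels are measurable in $(t,x)$ and involve only times in $[0,t]$, so $u$ has a measurable adapted version.

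Fix $(t,x)$ and $\varepsilon>0$; when $G$ is a function, take $\varepsilon=0$ and $G_0=G$ instead. Since $G_\varepsilon(t-s,\cdot)$ is integrable, $\widehat{v_\varepsilon^{t,x}}(s,\xi)$ is a Bochner integral in $L^2(\Omega)$, and can be computed chaos by chaos. With $(t_{n+1},\xi_{n+1})=(s,\xi)$, its $n$th kernel is given by
\[
\int_{\R^d}e^{-i\xi\cdot y}G_\varepsilon(t-s,x-y)\,\widehat{f_n^{s,y}}\,dy=e^{-\varepsilon|\eta_{n+1}|^2}\,\widehat{f_{n+1}^{t,x}} .
\]
By \eqref{compare},
\[
E\|v_\varepsilon^{t,x}\|_\cH^2\le\Gamma_tE\|v_\varepsilon^{t,x}\|_*^2\le\sum_{n\ge0}\Gamma_t^{n+1}\|f_{n+1}^{t,x}\|_*^2<\infty .
\]
The same bound lets us send $\varepsilon$ to $0$ by dominated convergence. In every case,
\begin{equation}\label{v-chaos}
v^{t,x}=\sum_{n\ge0}I_n(f_{n+1}^{t,x})\quad\text{in }L^2(\Omega;\cH),
\end{equation}
and (M3) gives $\delta(v^{t,x})=u(t,x)-w(t)$.

Now let $u'$ be any solution, with chaos components $J_n'$. Projection on a chaos commutes with multiplication by a deterministic function and with $L^2$ limits. So (M3) gives $J_0'=w$ and
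\[
J_{n+1}'(t,x)=\delta\bigl(1_{[0,t]}\,G(t-\cdot,x-\cdot)\,J_n'\bigr).
\]
This recursion determines every $J_n'$, and hence $u'=u$.
\end{proof}

\section{Hyperbolic case: Existence and upper bound on the moments}\label{sec:upper}

One estimate of $\|f_n^{t,x}\|_*$ gives the first two parts of Theorem~\ref{th:wave}.

\begin{proof}[Proof of Theorem~\ref{th:wave}(a) and (b)]
For $\beta>0$,
\[
\int_0^\infty e^{-\beta r}\hG(r,\xi)^2\,dr=\frac{2}{\beta(\beta^2+4|\xi|^2)}.
\]
Thus \eqref{mu-up} with $R=\beta$ gives, for every $\eta\in\R^d$,
\begin{equation}\label{laplace}
\int_0^\infty\!\!\int_{\R^d}e^{-\beta r}\hG(r,\xi+\eta)^2\,\mu(d\xi)\,dr\le2C_0\beta^{a-3}.
\end{equation}
On $T_n(t)$ we have $w(t_1)\le w(t)$ and $1\le e^{\beta t}\prod_je^{-\beta r_j}$. Insert these bounds in the integral defining $\|f_n^{t,x}\|_*^2$, and apply \eqref{laplace} to the variables $(r_n,\xi_n),\dots,(r_1,\xi_1)$, in this order. The result is
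\[
\|f_n^{t,x}\|_*^2\le w(t)^2e^{\beta t}\bigl(2C_0\beta^{a-3}\bigr)^n .
\]
Given $p\ge2$, choose $\beta=(8C_0p\Gamma_t)^{1/(3-a)}$. Then
\begin{equation}\label{geometric}
p^n\Gamma_t^n\|f_n^{t,x}\|_*^2\le w(t)^2e^{\beta t}4^{-n}.
\end{equation}
Part (a) follows from Proposition~\ref{prop:exist}. By (M2), \eqref{compare} and \eqref{geometric},
\begin{equation}\label{Lp}
\|u(t,x)\|_p\le\sum_{n\ge0}p^{n/2}\|J_n(t,x)\|_2\le2w(t)e^{\beta t/2}.
\end{equation}
Since $p\beta t/2=c_1p^{(4-a)/(3-a)}t^{\rw}$, this is part (b).
\end{proof}

\section{Hyperbolic case: Lower bound on the second moment}\label{sec:lower}

We now show that one term of \eqref{series} is already as large as Theorem~\ref{th:wave}(c) requires. For $R\ge R_0$, consider the symmetric probability measure
\[
\nu=\frac{\mu(\,\cdot\cap Q_R)}{\mu(Q_R)} .
\]
We write $\mathbf P$ and $\mathbf E$ for probability and expectation when $\xi_1,\xi_2,\dots$ are independent with law $\nu$. The frequencies $\eta_j$ then form a random walk. The first lemma provides the test vectors.

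\begin{lemma}\label{lem:test}
For $0\le s\le t$ and $R\ge R_0$, there is $h_s\in\cH$ with $\|h_s\|_\cH^2\le C_1t^{2-2H}R^{-a}$ such that
\begin{equation}\label{pairing}
\langle g,h_s^{\otimes n}\rangle_{\cH^{\otimes n}}=\mathbf E\int_{[s,t]^n}\widehat g(\bt,\bxi)\,d\bt
\end{equation}
for all $n\ge1$ and all kernels $g$ on $[0,t]^n$ with $\|g\|_*<\infty$.
\end{lemma}

\begin{proof}
Let $\psi$ be a complex test function on $\R$, with Fourier transform $\Psi$. The Fourier transform of $1_{[s,t]}$ is bounded by $\min(t,2/|\tau|)$. By the Plancherel theorem and the Cauchy--Schwarz inequality,
\begin{align*}
\Bigl|\int_s^t\psi(r)\,dr\Bigr|^2
&\le\int_\R\min(t,2/|\tau|)^2|\tau|^{2H-1}d\tau\int_\R|\Psi(\tau)|^2|\tau|^{1-2H}d\tau\\
&=Ct^{2-2H}\iint|r-r'|^{2H-2}\psi(r)\overline{\psi(r')}\,dr\,dr'.
\end{align*}
The first integral on the right converges because $H<1$. For the second, we used that $|\tau|^{1-2H}$ is a multiple of the Fourier transform of $|r|^{2H-2}$.

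Take $\psi=\widehat\varphi(\cdot,\xi)$ for a test function $\varphi$, and integrate against $\nu$. By \eqref{mu-low}, $\nu\le c_0^{-1}R^{-a}\mu$, so
\[
\Bigl|\mathbf E\int_s^t\widehat\varphi(r,\xi_1)\,dr\Bigr|^2\le\mathbf E\Bigl|\int_s^t\widehat\varphi(r,\xi_1)\,dr\Bigr|^2\le C_1t^{2-2H}R^{-a}\|\varphi\|_\cH^2 .
\]
The linear functional on the left is real, because $\nu$ is symmetric. Let $h_s\in\cH$ represent it. Then \eqref{pairing} holds for tensor products of test functions. It extends to all $g$, since both sides are continuous for $\|\cdot\|_*$.
\end{proof}

The second lemma says that the walk stays bounded at an exponential cost. It is an easy case of an inequality known for matrices from \cite{BR65}.

\begin{lemma}\label{lem:walk}
If $n$ is a power of $2$, then $\mathbf P(\eta_1,\dots,\eta_n\in Q_{2R})\ge2^{-dn}$.
\end{lemma}

\begin{proof}
Let $\zeta$ be uniform on $Q_R$ and independent of the walk, and put
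\[
q_k=\mathbf P(\zeta+\eta_1,\dots,\zeta+\eta_k\in Q_R).
\]
The probability in the statement is at least $q_n$. Also $q_1\ge2^{-d}$, because $\xi_1\in Q_R$. On $L^2(Q_R)$, with normalized Lebesgue measure, define $S\psi(z)=\int(1_{Q_R}\psi)(z+\xi)\,\nu(d\xi)$. This contraction is self-adjoint because $\nu$ is symmetric, and $q_k=\langle S^k1,1\rangle$. Therefore $q_{2k}=\|S^k1\|^2\ge q_k^2$, and so $q_n\ge q_1^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wave}(c)]
We may assume that $w(s)>0$ for $s>0$, since otherwise $w\equiv0$. Spatial translations are isometries of $\cH$, so we may also take $x=0$. Write $f_n=f_n^{t,0}$. Let $n\ge2$ be a power of $2$, and let $R\ge R_0$; both are chosen below.

\medskip
\emph{Step 1. A weight on the earliest time.}
Since $h_s^{\otimes n}$ is symmetric, \eqref{kernel} and \eqref{pairing} give
\[
\langle\widetilde f_n,h_s^{\otimes n}\rangle_{\cH^{\otimes n}}=\mathbf E\int_{T_n(t)}1_{\{s\le t_1\}}\,w(t_1)\prod_{j=1}^n\hG(r_j,\eta_j)\,d\bt .
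\]
As $s/w(s)$ is nondecreasing, the function $\chi(s)=(s/t)^n\,w(t)/w(s)$ increases continuously from $0$ to $1$ on $(0,t]$. Integrate the last identity against the probability measure $d\chi(s)$. The indicator becomes $\chi(t_1)$, so the right side becomes $w(t)A_n$, where
\[
A_n=\mathbf E\int_{T_n(t)}\Bigl(\frac{t_1}{t}\Bigr)^n\prod_{j=1}^n\hG(r_j,\eta_j)\,d\bt .
\]
The left side is at most $\|\widetilde f_n\|_{\cH^{\otimes n}}\sup_s\|h_s\|_\cH^n$ in absolute value. By (M1) and Lemma~\ref{lem:test},
\begin{equation}\label{step1}
E|u(t,0)|^2\ge n!\,\|\widetilde f_n\|^2_{\cH^{\otimes n}}\ge w(t)^2\,n!\,A_n^2\,\bigl(C_1^{-1}t^{2H-2}R^a\bigr)^n .
\end{equation}

\emph{Step 2. Positivity.}
For convolution on $[0,\infty)$, and continuous functions $k_0,\dots,k_n$,
\[
\int_{T_n(t)}k_0(t_1)\prod_{j=1}^nk_j(r_j)\,d\bt=(k_0*k_1*\dots*k_n)(t).
\]
The function $s\mapsto s^n/n!$ is the convolution of $n+1$ copies of the constant $1$. Attach one copy to each of the $n$ functions $\hG(\cdot,\eta_j)$, and keep the remaining copy as $k_0$. This gives
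\begin{equation}\label{step2}
A_n=\frac{n!}{t^n}\,\mathbf E\int_{T_n(t)}\prod_{j=1}^nK(r_j,\eta_j)\,d\bt,
\qquad K(r,\xi)=\int_0^r\hG(s,\xi)\,ds .
\end{equation}
The integrand is now nonnegative, because
\[
K(r,\xi)=\frac{1-\cos(r|\xi|)}{|\xi|^2}\ge0 .
\]

\emph{Step 3. Short gaps and low frequencies.}
Put $\theta=t/n$ and $R=(2\sqrt d\,\theta)^{-1}$; Step 4 will ensure that $R\ge R_0$. If $r\le\theta$ and $\xi\in Q_{2R}$, then $r|\xi|\le1$, and so $\hG(r,\xi)\ge r/2$. Hence
\[
\int_0^\theta K(r,\xi)\,dr\ge\frac{\theta^3}{12}\qquad(\xi\in Q_{2R}).
\]
In \eqref{step2}, keep only the event of Lemma~\ref{lem:walk} and the gaps $(r_1,\dots,r_n)\in(0,\theta)^n$. This cube lies in the domain of integration because $n\theta=t$. Using $n!\ge(n/e)^n$, we obtain
\[
A_n\ge(e\theta)^{-n}\,2^{-dn}\Bigl(\frac{\theta^3}{12}\Bigr)^n=(c\theta^2)^n .
\]
Substitution in \eqref{step1} gives, for a constant $\kappa$,
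\begin{equation}\label{step3}
E|u(t,0)|^2\ge w(t)^2\bigl(c\,n\,\theta^{4-a}t^{2H-2}\bigr)^n
=w(t)^2\Bigl(\frac{\kappa t^{\rw}}{n}\Bigr)^{(3-a)n}.
\end{equation}

\emph{Step 4. The order of the chaos.}
Let $n$ be the power of $2$ with $\kappa t^{\rw}/(2e)<n\le\kappa t^{\rw}/e$. Since $\rw>1$, there is a constant $t_0$ such that $n\ge2$ and $R=n/(2\sqrt d\,t)\ge R_0$ whenever $t\ge t_0$. For such $t$, \eqref{step3} yields
\[
E|u(t,0)|^2\ge w(t)^2e^{(3-a)n}\ge w(t)^2\exp(c_3t^{\rw}),\qquad c_3=\frac{(3-a)\kappa}{2e}.
\]
For $t<t_0$, the chaos of order zero gives $E|u(t,0)|^2\ge w(t)^2$. Part (c) follows with $c_2=\exp(-c_3t_0^{\rw})$.
\end{proof}

\section{Parabolic case: Proof of Theorem \ref{th:heat}}\label{sec:heat}

The formula for $\hG$ was used in three places: in \eqref{laplace}, for the sign of $K$, and in Step 3. We redo these computations with $\hG(r,\xi)=e^{-r|\xi|^2/2}$ and $w\equiv u_0$.

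\medskip
\emph{Existence, uniqueness and the upper bound.}
Now $\int_0^\infty e^{-\beta r}\hG(r,\xi)^2dr=(\beta+|\xi|^2)^{-1}$. By \eqref{mu-up} with $R=\sqrt\beta$, inequality \eqref{laplace} holds with right side $C_0\beta^{a/2-1}$. Hence \eqref{geometric} holds with $\beta=(4C_0p\Gamma_t)^{2/(2-a)}$. Proposition~\ref{prop:exist} gives existence and uniqueness. The upper bound is \eqref{Lp}, since now $p\beta t/2=c_1p^{(4-a)/(2-a)}t^{\rh}$.

\medskip
\emph{The lower bound.}
Relations \eqref{step1} and \eqref{step2} are unchanged, and $K\ge0$ because $\hG>0$. Put $\theta=t/n$ and $R=(2\sqrt{d\theta})^{-1}$. If $r\le\theta$ and $\xi\in Q_{2R}$, then $r|\xi|^2\le1$ and $\hG(r,\xi)\ge1/2$. Thus $\int_0^\theta K(r,\xi)\,dr\ge\theta^2/4$ on $Q_{2R}$, and Lemma~\ref{lem:walk} gives
\[
A_n\ge(e\theta)^{-n}\,2^{-dn}\Bigl(\frac{\theta^2}{4}\Bigr)^n=(c\theta)^n .
\]
By \eqref{step1}, for a new constant $\kappa$,
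\[
E|u(t,0)|^2\ge u_0^2\bigl(c\,n\,\theta^{2-a/2}t^{2H-2}\bigr)^n
=u_0^2\Bigl(\frac{\kappa t^{\rh}}{n}\Bigr)^{(1-a/2)n}.
\]
Let $n$ be the power of $2$ with $\kappa t^{\rh}/(2e)<n\le\kappa t^{\rh}/e$. As $\rh>1$, the requirements $n\ge2$ and $R\ge R_0$ hold for all $t$ beyond some constant $t_0$. For these $t$ we get $E|u(t,0)|^2\ge u_0^2\exp(c_3t^{\rh})$, with $c_3=(2-a)\kappa/(4e)$. For $t<t_0$ we use $E|u(t,0)|^2\ge u_0^2$. Taking $c_2=\exp(-c_3t_0^{\rh})$ completes the proof. \qed

\end{document}
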